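\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\Rp}{R_{\mathsf p}}  \newcommand{\Rc}{R_{\mathsf c}}
\newcommand{\rp}{r_{\mathsf p}}  \newcommand{\rc}{r_{\mathsf c}}
\newcommand{\Wp}{W_{\mathsf p}}  \newcommand{\Wc}{W_{\mathsf c}}
\newcommand{\Xp}{X_{\mathsf p}}  \newcommand{\Xc}{X_{\mathsf c}}
\newcommand{\Yp}{Y_{\mathsf p}}  \newcommand{\Yc}{Y_{\mathsf c}}
\newcommand{\Tp}{T_{\mathsf p}}  \newcommand{\Tc}{T_{\mathsf c}}
\newcommand{\Tf}{T_{\mathsf f}}
\newcommand{\Ep}{\widetilde Y_{\mathsf p}}
\newcommand{\Ec}{\widetilde Y_{\mathsf c}}
\newcommand{\hp}{h_{\mathsf p}}  \newcommand{\hc}{h_{\mathsf c}}
\newcommand{\zp}{z_{\mathsf p}}  \newcommand{\zc}{z_{\mathsf c}}
\newcommand{\lp}{\ell_{\mathsf p}} \newcommand{\lc}{\ell_{\mathsf c}}
\newcommand{\snr}{\mathsf S} \newcommand{\inr}{\mathsf I}
\newcommand{\Cc}{\mathsf C}
\newcommand{\Dth}{\Delta_{\rm th}}

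\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\allowdisplaybreaks

\title{The Two-user Causal Cognitive Interference Channel:
A Short Proof of the Outer Bounds and of the Constant Gap in Weak Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits the Causal Cognitive Interference Channel (CCIC), a two-user
interference channel in which one source listens to the other through a noisy link.
Cardone, Tuninetti and Knopp bounded $2\Rp+\Rc$ and $\Rp+2\Rc$ for injective
semi-deterministic CCICs. They deduced the capacity region of the symmetric Gaussian
CCIC in weak interference to within $5$, $2$ or $1$~bits, according to the strength
of the cooperation link.

A short and self-contained proof of both results is given here. The outer bounds are
sums of seven one-line inequalities. When the cooperation link is no stronger than the
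direct links, the outer region fits, after a shift, inside a polygon of Han--Kobayashi
form. A closed formula then turns each of its points into the rates of one layered
Gaussian code, with neither binning nor Fourier--Motzkin elimination, and the gap is
below $4.67$~bits. For stronger cooperation links, only two corner points have to be
examined.
\end{abstract}

\section{Introduction}
In the two-user Causal Cognitive Interference Channel (CCIC), a \emph{primary} source
PTx and a \emph{cognitive} source CTx share one channel to reach their destinations,
PRx and CRx. The CTx listens while it transmits, and so it gradually learns part of
the primary message. It can use this knowledge to help the CRx identify the
interference, or to cancel the interference before the CRx sees it. Neither option
exists in the classical Interference Channel (IC).

In Gaussian noise, one asks for the capacity region up to a number of bits that does
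not depend on the channel gains. For the symmetric channel in weak interference, this
question was settled by Cardone, Tuninetti and Knopp~\cite{CTK}. Our purpose is to
prove their result by a simpler argument. Theorem numbers and descriptions
of~\cite{CTK} refer to its arXiv version.

\subsection{Related past work}

\subsubsection{IC with source cooperation}
Sum-rate bounds for cooperating sources were obtained in~\cite{Tun,PV}. Block Markov
strategies that classify messages as common or private, and as cooperative or not,
were developed in~\cite{PV,YT}. The idea of cancelling a private cooperative codeword
by linear precoding appears in~\cite{PV} and, for conferencing sources, in~\cite{WT}.
Both papers also use the independence of the sources given the cooperation signals,
which goes back to~\cite{Willems}. We borrow all of these ideas.

For the symmetric Gaussian CCIC, a gap of one bit was proved in~\cite{CTKS} for strong
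interference, and for weak interference with a very strong cooperation link. The
bounds on $2\Rp+\Rc$ and $\Rp+2\Rc$ were introduced in~\cite{ISIT,CTK}, and the
remaining regimes were closed in~\cite{CTK}. The achievability proof there starts from
a special case of the coding theorem of~\cite{YT}, with $8$ auxiliary random variables
and $20$ constraints. It performs two Fourier--Motzkin eliminations, chooses powers
separately in four regimes, and ends with $32$ comparisons of inner and outer
constraints. We know of no other proof.

\subsubsection{IC without cooperation and with output feedback}
The division of a message into common and private parts is that of Han and
Kobayashi~\cite{HK}, whose region was put in compact form in~\cite{CMGE}. Sending
private codewords at the noise level of the other destination is due to~\cite{ETW}.
From~\cite{TT} we take the semi-deterministic model and the method of adding
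single-receiver inequalities whose multi-letter terms cancel. In the feedback strategy
of~\cite{ST}, a source helps by letting its codewords depend on a common message of
the other user. Our CTx does the same.

\subsubsection{Non-causal cognitive IC}
When the CTx knows the primary message in advance, beamforming combined with dirty
paper coding~\cite{Costa} is optimal in weak interference~\cite{WVA,JV}. Dirty paper
coding was applied to the causal channel in~\cite{CTKS}. Lemma~\ref{lem:dpc} below is
a strategy of this known kind.

\subsection{Contributions}
Theorems~\ref{th:outer} and~\ref{th:gap} are Theorems~1 and~2 of~\cite{CTK}, apart from
a slightly smaller constant. What is new is the proof.
\begin{enumerate}
\item We obtain the two weighted bounds and the two sum-rate bounds from one lemma.
The side information is that of~\cite{PV,CTK}, but no dependence graph is needed.
\item We choose the rate split from the \emph{outer} region before building the code.
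For all cooperation links no stronger than the direct links, one formula for the
powers and one table of error events then give the gap. No inner region is computed.
\item We reduce the $2$-bit and $1$-bit statements to two corner points of the same
outer region. The $1$-bit statement, which~\cite{CTK} quotes from~\cite{CTKS}, is thus
proved here too.
\end{enumerate}
Besides basic entropy inequalities, we rely only on the cut-set bound, the packing
lemma and Costa's theorem. Each is stated where it is used.

\subsection{Paper organization}
Section~\ref{sec:model} sets up the channel models. Section~\ref{sec:outer} proves the
outer bounds and Section~\ref{sec:gap} proves the constant gap.
Section~\ref{sec:concl} sums up. Two routine computations are in the appendices.

\subsection{Notation}
The subscripts $\mathsf p$, $\mathsf c$ and $\mathsf f$ mark the primary pair, the
cognitive pair and the cooperation link. We write $Y^i=(Y_1,\dots,Y_i)$,
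$[s]^+=\max\{s,0\}$ and $X=(\Xp,\Xc)$. Logarithms are binary.

\section{System Model}\label{sec:model}

\subsection{The general memoryless channel}
The channel has inputs $\Xp,\Xc$ and outputs $\Yp,\Yc,Y_{\mathsf{Fc}}$, observed by the
PRx, the CRx and the CTx. A code of length $N$ carries independent uniform messages
$\Wp,\Wc$ of $N\Rp$ and $N\Rc$ bits. The input $X_{\mathsf p,i}$ is a function of $\Wp$,
and $X_{\mathsf c,i}$ is a function of $(\Wc,Y_{\mathsf{Fc}}^{i-1})$. The PRx must
recover $\Wp$ and the CRx must recover $\Wc$. The capacity region is the closure of the
set of rate pairs for which the error probability can be made to vanish, and we call
its points achievable. It is convex, by time sharing.

\subsection{The ISD channel}
An Injective Semi-Deterministic (ISD) CCIC with independent noises at the two pairs
first draws $(\Tp,\Tf,\Tc)$ from a law $P_{\Tp,\Tf|\Xp}P_{\Tc|\Xc}$. It then outputs
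\[
\Yp=f_{\mathsf p}(\Xp,\Tc),\qquad \Yc=f_{\mathsf c}(\Xc,\Tp),\qquad
Y_{\mathsf{Fc}}=f_{\mathsf f}(\Xc,\Tf),
\]
where each function is injective in its second argument. The variables $\Tp$ and $\Tf$
may be arbitrarily dependent given $\Xp$. By induction on $i$, $\Xc^i$ is a function of
$(\Wc,\Tf^{i-1})$. Alphabets are finite, except in the Gaussian case below.

\subsection{The Gaussian noise channel}
The symmetric Gaussian CCIC (GCCIC) is the ISD channel
\begin{align*}
\Tp&=\sqrt{\inr}\,e^{\mathrm j\theta_{\mathsf p}}\Xp+Z_{\mathsf c},&
\Tc&=\sqrt{\inr}\,e^{\mathrm j\theta_{\mathsf c}}\Xc+Z_{\mathsf p},&
\Tf&=\sqrt{\Cc}\,\Xp+Z_{\mathsf f},\\
\Yp&=\sqrt{\snr}\,\Xp+\Tc,& \Yc&=\sqrt{\snr}\,\Xc+\Tp,& Y_{\mathsf{Fc}}&=\Tf .
\end{align*}
The inputs have average power at most one and the phases are arbitrary. As
in~\cite[Sec.~IV-A]{CTK}, the three noises are independent $\mathcal{CN}(0,1)$
variables. Weak interference means $\inr<\snr$.

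\begin{defi}
A region $\mathcal O$ is achievable to within $\mathsf{GAP}$ bits if
$([\Rp-\mathsf{GAP}]^+,[\Rc-\mathsf{GAP}]^+)$ is achievable for every
$(\Rp,\Rc)\in\mathcal O$.
\end{defi}

\section{Outer bounds on the capacity region}\label{sec:outer}

\subsection{Bounds for a single receiver}
The cut-set bound~\cite[Ch.~18]{EGK} states that, for some input distribution,
\begin{equation}\label{eq:cut}
\Rp\le I(\Xp;\Yp,\Tf|\Xc),\qquad \Rp\le I(X;\Yp),\qquad \Rc\le I(\Xc;\Yc|\Xp).
\end{equation}
Every other bound comes from the next lemma. A channel variable without a time index
denotes the symbol at a uniformly distributed time, independent of everything else.

\begin{lemma}\label{lem:seven}
Take codes for the ISD CCIC with rates $(\Rp,\Rc)$ and vanishing error probability.
There are numbers $\ell,\lp,\lc$, depending on the code, such that up to terms that
vanish as $N\to\infty$,
\begin{subequations}\label{eq:seven}
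\begin{align}
\Rp+\lc      &\le I(\Yp;X),               \label{eq:a}\\
\Rp-\ell     &\le I(\Yp;\Xp|\Tf,\Yc,\Xc), \label{eq:b}\\
\Rp-\ell+\lc &\le I(\Yp;X|\Tp,\Tf),       \label{eq:c}\\
\Rp-\lp+\lc  &\le I(\Yp,\Tf;X|\Tp),       \label{eq:d}\\
\Rc+\lp      &\le I(\Yc;X),               \label{eq:e}\\
\Rc-\lc      &\le I(\Yc;\Xc|\Tf,\Yp,\Xp), \label{eq:f}\\
\Rc-\lc+\ell &\le I(\Yc,\Tf;X|\Tc).       \label{eq:g}
\end{align}
\end{subequations}
\end{lemma}

\begin{IEEEproof}
Put $z=H(\Tp,\Tf|\Xp)$, $\zp=H(\Tp|\Xp)$, $\zc=H(\Tc|\Xc)$ and
\[
Nh=H(\Tp^N,\Tf^N),\qquad
Nh_j=\sum_{i=1}^N H(T_{j,i}|T_j^{i-1},\Tf^{i-1}),\quad j\in\{\mathsf p,\mathsf c\}.
\]
The numbers will be $\ell=h-z$, $\lp=\hp-\zp$ and $\lc=\hc-\zc$.

The PTx observes nothing, so the experiment can be run in two stages. First draw
$G=(\Wp,\Tp^N,\Tf^N)$. Then draw $\Wc$ independently of $G$, compute each
$X_{\mathsf c,i}$ from $(\Wc,\Tf^{i-1})$, and pass it through $P_{\Tc|\Xc}$. This shows
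that $\Tc^i$ depends on $G$ only through $\Tf^{i-1}$, so $H(\Tc^N|G)=N\hc$. With
$T=(\Tp,\Tf,\Tc)$, adding the entropies of the two stages gives
\begin{equation}\label{eq:T}
\begin{gathered}
H(T^N|\Wp)=N(z+\hc),\qquad H(T^N|\Wc)=N(h+\zc),\\
H(T^N|\Wp,\Wc)=N(z+\zc).
\end{gathered}
\end{equation}
By injectivity, and since $\Wc$ is independent of $G$, we also have
\begin{equation}\label{eq:Y}
\begin{aligned}
H(\Yp^N|\Wp)&=H(\Tc^N|\Wp)\ge H(\Tc^N|G)=N\hc,\\
H(\Yc^N|\Wc)&\ge\sum_i H(Y_{\mathsf c,i}|\Yc^{i-1},\Tf^{i-1},\Wc)
 =\sum_i H(T_{\mathsf p,i}|\Tp^{i-1},\Tf^{i-1},\Wc)=N\hp .
\end{aligned}
\end{equation}

Let $\Ep=(\Yp,\Tp,\Tf)$ and $\Ec=(\Yc,\Tc,\Tf)$. Given $\Wp$, the sequences $\Ep^N$ and
$T^N$ determine each other. Given $\Wc$, so do $\Ec^N$ and $T^N$. Write each mutual
information below as a difference of two output entropies. Bound the first by the chain
rule, dropping conditions, and take the second from~\eqref{eq:T} or~\eqref{eq:Y}:
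\begin{align*}
\tfrac1N I(\Wp;\Yp^N)     &\le H(\Yp)-\hc,\\
\tfrac1N I(\Wp;\Ep^N|\Wc) &\le h+H(\Yp|\Tp,\Tf,\Xc)-(z+\zc),\\
\tfrac1N I(\Wp;\Ep^N)     &\le h+H(\Yp|\Tp,\Tf)-(z+\hc),\\
\tfrac1N I(\Wp;\Ep^N)     &\le \hp+H(\Yp,\Tf|\Tp)-(z+\hc),\\
\tfrac1N I(\Wc;\Yc^N)     &\le H(\Yc)-\hp,\\
\tfrac1N I(\Wc;\Ec^N|\Wp) &\le \hc+H(\Yc,\Tf|\Tc,\Xp)-(z+\zc),\\
\tfrac1N I(\Wc;\Ec^N)     &\le \hc+H(\Yc,\Tf|\Tc)-(h+\zc).
\end{align*}
By Fano's inequality, each left side is at least the corresponding rate, up to a
vanishing term. If the seven single-letter entropies on the right are further
conditioned on $X$, they become
\[
\zc,\quad \zc,\quad \zc,\quad \zc+z-\zp,\quad \zp,\quad z,\quad z .
\]
Adding and subtracting these values gives~\eqref{eq:a}--\eqref{eq:g} in order.
For~\eqref{eq:b}, note that $(\Tp,\Xc)$ is equivalent to $(\Yc,\Xc)$.
For~\eqref{eq:f}, note that $(\Tc,\Xp)$ is equivalent to $(\Yp,\Xp)$ and that
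$I(\Tf;\Xc|\Tc,\Xp)=0$.

For the GCCIC the same proof applies with differential entropies. They are all finite,
and the changes of variables are conditional translations.
\end{IEEEproof}

\subsection{Bounds on weighted sums}

\begin{theorem}\label{th:outer}
For every achievable pair of the ISD CCIC there is a distribution $P_{\Xp,\Xc}$ with
\begin{align*}
2\Rp+\Rc&\le I(\Yp;X)+I(\Yp;\Xp|\Tf,\Yc,\Xc)+I(\Yc,\Tf;X|\Tc),\\
\Rp+2\Rc&\le I(\Yc;X)+I(\Yc;\Xc|\Tf,\Yp,\Xp)+I(\Yp,\Tf;X|\Tp).
\end{align*}
\end{theorem}

\begin{IEEEproof}
Form \eqref{eq:a}+\eqref{eq:b}+\eqref{eq:g} and \eqref{eq:d}+\eqref{eq:e}+\eqref{eq:f}.
The numbers $\ell,\lp,\lc$ cancel. Let $N\to\infty$ along a subsequence on which the
input distribution converges. By the same compactness, the bounds pass to the closure.
\end{IEEEproof}

They also cancel in \eqref{eq:a}+\eqref{eq:f} and in \eqref{eq:c}+\eqref{eq:g}. These
are the sum-rate bounds of~\cite{Tun} and of~\cite{PV,CTK} that we need below.

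\section{The constant gap for the symmetric GCCIC}\label{sec:gap}
From now on $\inr<\snr$. We abbreviate
\begin{gather*}
n=\log(1+\snr),\qquad m=\log(1+\inr),\qquad k=\log(1+\Cc),\\
a=\log\Big(1+\frac{\snr}{1+\inr}\Big),\qquad
A=\log\big(1+(\sqrt{\snr}+\sqrt{\inr})^2\big),\\
u=\log\Big(1+\inr+\frac{\snr(1+\Cc)}{1+\Cc+\inr}\Big),\qquad
v=\log\Big(1+\Cc+\inr+\frac{\snr}{1+\inr}\Big).
\end{gather*}
Since $a+m=\log(1+\snr+\inr)$, we have
\begin{equation}\label{eq:basic}
a\le n\le a+m<n+1,\qquad A\le a+m+1<n+2 .
\end{equation}
Let $\mathcal O$ be the set of non-negative pairs that satisfy
\begin{subequations}\label{eq:O}
\begin{align}
\Rp&\le\min\{A,\log(1+\Cc+\snr)\},\qquad \Rc\le n, \label{eq:O1}\\
\Rp+\Rc&\le\min\{A+a,\ u+v+2\}, \label{eq:O2}\\
2\Rp+\Rc&\le A+a+u+\log\Big(1+\frac{\Cc}{1+\inr+\snr}\Big)+1, \label{eq:O3}\\
\Rp+2\Rc&\le A+a+v+1. \label{eq:O4}
\end{align}
\end{subequations}
This is exactly the region of~\cite[Lemma~2]{CTK}. The one further constraint listed
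there is implied by $\Rp+\Rc\le A+a$. The threshold used in~\cite{CTK} is
\[
\Dth=(1+\inr)\Big(\snr+\inr+2\inr\sqrt{\tfrac{\snr}{1+\inr}}\Big).
\]

\begin{theorem}\label{th:gap}
For $\inr<\snr$, the region $\mathcal O$ contains the capacity region of the symmetric
GCCIC, and it is achievable to within
\begin{enumerate}
\item $\frac32+2\log3<4.67$ bits if $\Cc\le\snr$;
\item $2$ bits if $\Cc>\snr$;
\item $1$ bit if $\Cc\ge\Dth$.
\end{enumerate}
\end{theorem}

The proof takes up the next three subsections.

\subsection{Outer bound region}

\begin{lemma}\label{lem:O}
Every achievable pair lies in $\mathcal O$.
\end{lemma}
\begin{IEEEproof}
Appendix~\ref{app:eval} evaluates \eqref{eq:cut} and \eqref{eq:seven} in Gaussian noise.
\end{IEEEproof}

The key step is to attach two common rates $\rp,\rc$ to each point of $\mathcal O$. Put
\[
x=1+\min\{\Cc,\inr\},\qquad y=1+\max\{\Cc,\inr\},\qquad
v_0=\log\Big(y+\frac{\snr}{1+\inr}\Big).
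\]

\begin{lemma}\label{lem:split}
Let $\Cc\le\snr$ and $(P+\frac32,Q+\frac32)\in\mathcal O$. Then
\[
\rp=\big[P-a+[Q-v_0]^+\big]^+,\qquad \rc=\big[Q-a+[P-u]^+\big]^+
\]
satisfy $\rp\le m$ and
\begin{subequations}\label{eq:split}
\begin{align}
P-\rp&\le a,& P-\rp+\rc&\le v_0,& P+\rc&\le n, \label{eq:splitP}\\
Q-\rc&\le a,& Q-\rc+\rp&\le u,  & Q+\rp&\le n.
\end{align}
\end{subequations}
\end{lemma}

\begin{IEEEproof}
Insert $\Cc\le\snr$, $A\le n+2$ and $v\le v_0+1$ into~\eqref{eq:O} to get
\begin{equation}\label{eq:HK}
\begin{gathered}
\max\{P,Q\}\le n,\qquad P+Q\le\min\{n+a,\ u+v_0\},\\
2P+Q\le n+a+u,\qquad P+2Q\le n+a+v_0 .
\end{gathered}
\end{equation}
Also $a\le v_0$, and $a\le u$ because $(1+\Cc)(1+\inr)\ge1+\Cc+\inr$. These facts are
symmetric under $(P,u,\rp)\leftrightarrow(Q,v_0,\rc)$, so of~\eqref{eq:split} we need
only prove~\eqref{eq:splitP}.

Its first inequality is clear. If $\rc=0$, the other two follow from $a\le v_0$ and
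$P\le n$. If $\rc>0$, then by~\eqref{eq:HK}
\begin{align*}
P-\rp+\rc&\le\min\{Q,v_0\}+[P-u]^+\le\max\{v_0,\ P+Q-u\}=v_0,\\
P+\rc&=\max\{P+Q-a,\ 2P+Q-a-u\}\le n .
\end{align*}
Finally, $\rp=\max\{0,\,P-a,\,P+Q-a-v_0\}\le\max\{0,\,n-a,\,n-v_0\}=n-a\le m$.
\end{IEEEproof}

\subsection{Transmission strategies}

\subsubsection{The layered code}
The PTx sends three layers. Both the CTx and the CRx overhear them. The one with the
better link decodes two layers and the other decodes one.

\emph{Messages.} We use $B$ blocks of $N$ symbols. Fix $0\le c_1\le c_2$ and $\rc\ge0$.
In each block, cut the $N\Rp$ primary bits at positions $Nc_1$ and $Nc_2$ into parts
$w_1,w_2,w_3$. Cut the $N\Rc$ cognitive bits at position $N\rc$ into $w_1',w_2'$. A cut
beyond the end of a string leaves the later parts empty. The \emph{cooperative part}
$\omega$ is
\[
\omega=w_1\ \text{ in case (i): }\Cc\le\inr,\qquad\qquad
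\omega=(w_1,w_2)\ \text{ in case (ii): }\Cc>\inr .
\]
A superscript $+$ on a part refers to the next block. The CTx learns $\omega$ one block
in advance. The first primary message and the last $\omega^+$ are fixed and known to
all, which costs no rate as $B\to\infty$.

\emph{Encoding.} For each block and each value of the arguments, draw independent
codewords
\begin{gather*}
U_0(w_1,w_2),\quad U_1(w_1,w_1^+),\quad U_2(w_1,w_2,\omega^+),\quad U_3(w_1,w_2,w_3),\\
V_1(w_1,w_1'),\quad V_2(w_1,w_1',w_2')
\end{gather*}
with i.i.d.\ $\mathcal{CN}(0,1)$ entries. The sources send
\begin{equation}\label{eq:inputs}
\begin{aligned}
\Xp&=\sqrt\eta\,\Big(\sqrt{1-\tfrac1x}\,U_1+\sqrt{\tfrac1x-\tfrac1y}\,U_2
      +\sqrt{\tfrac1y}\,U_3+\chi U_0\Big),\\
\Xc&=\sqrt\eta\,\Big(\sqrt{\tfrac{\inr}{1+\inr}}\,V_1+\sqrt{\tfrac1{1+\inr}}\,V_2
      -\chi\sqrt{\tfrac{\inr}{\snr}}\,e^{\mathrm j\theta_{\mathsf p}}U_0\Big).
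\end{aligned}
\end{equation}
Here $\eta=\frac12$, with $\chi=0$ in case (i) and $\chi=1$ in case (ii). Both inputs
have power at most one. All received powers below are quoted without the factor $\eta$.

The codeword $U_0$ cancels at the CRx. At the PRx its power is at least
$(\snr-\inr)^2/\snr$. This may be small, but together with $V_1$ and $V_2$ it has power
at least
\begin{equation}\label{eq:zf}
\frac{(\snr-\inr)^2}{\snr}+\inr=\frac{3\snr}4+\frac{(\snr/2-\inr)^2}{\snr}\ge\frac{3\snr}4 .
\end{equation}

\emph{Decoding.} Each node looks for indices whose codewords are jointly typical with
its observation. It treats as noise the received codewords that are not listed here.
\begin{itemize}
\item The CTx works forward. It knows $\omega$, removes $\chi U_0$, and finds $\omega^+$
from $U_1$ in case~(i), or from $U_1,U_2$ in case~(ii).
\item The PRx works backward, so it knows $\omega^+$. It tests
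$\chi U_0,U_1,U_2,U_3,V_1$ to find $(w_1,w_2,w_3)$. It need not get $w_1'$ right.
\item The CRx works backward, so it knows $w_1^+$. It tests $U_1,V_1,V_2$, and also
$U_2$ in case~(i), to find $(w_1,w_1',w_2')$. It need not get $w_2$ right.
\end{itemize}
A destination whose rate is zero does not decode. At every node, the codewords treated
as noise have total power $\Pi_0<1$. Indeed, $\Pi_0=\Cc/(1+\Cc)$ at the CTx and
$\Pi_0=\inr/(1+\inr)$ at both destinations.

\emph{Error criterion.} By considering the first error, we may assume that all earlier
decisions are correct. The true indices pass the test by the law of large numbers. For
false ones we use the packing lemma~\cite[Ch.~3]{EGK} in the following form. Take a
class of at most $2^{N\rho}$ false index tuples. Suppose that for each of them, the
wrongly indexed codewords and those treated as noise have total power at least $\Pi$.
A wrongly indexed codeword is independent of the observation and of the true codewords.
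Hence the probability that some tuple of the class passes vanishes if
\begin{equation}\label{eq:pack}
\rho<\log\frac{1+\eta\Pi}{1+\eta\Pi_0}.
\end{equation}
Since $\Pi_0<1$ and $\eta\le1$, it is enough that
\begin{equation}\label{eq:rule}
\rho\le\log(1+\Pi)-\log(1+1/\eta).
\end{equation}
The strict inequality in~\eqref{eq:pack} leaves room for the usual small power back-off
of random codebooks.

\subsubsection{The dirty paper code}
When $\Cc>\snr$ we also use the following standard strategy, in which the CTx decodes
the whole primary message.

\begin{lemma}\label{lem:dpc}
Let $p,q\in[0,1]$ and $\gamma=\sqrt{(1-p)(1-q)}$. The pair $([\Rp]^+,[\Rc]^+)$ is
achievable if
\begin{equation}\label{eq:dpc}
\Rp\le\log(1+q\Cc),\qquad
\Rp\le A-1+\log\frac{1+\gamma}{1+p\inr},\qquad
\Rc\le\log\Big(1+\frac{p\snr}{1+q\inr}\Big).
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:dpc}.
\end{IEEEproof}

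\subsection{Constant gap characterization}

\subsubsection{Regime $\Cc\le\snr$}
Put $\lambda=\log3$. Given a point of $\mathcal O$, take $P,Q,\rp,\rc$ from
Lemma~\ref{lem:split}. We must achieve
\[
\Rp=[P-2\lambda]^+,\qquad \Rc=[Q-2\lambda]^+ .
\]
Use the layered code with the cuts
\begin{align*}
\text{(i)}\quad & c_1=\min\{\rp,[k-\lambda]^+\}, & c_2&=\rp,\\
\text{(ii)}\quad& c_1=\min\{\rp,c_2\},           & c_2&=[\rp+k-m-\lambda]^+ .
\end{align*}
They have the following properties.
\begin{itemize}
\item In both cases, $c_1\le\rp$ and $c_2\ge\rp+\log y-m-\lambda$.
\item The rate of $\omega$ is at most $[k-\lambda]^+$. In case (ii) this uses $\rp\le m$.
\item If $w_2$ is not empty, then $c_1<c_2$. In case (i) this gives $c_1\ge k-\lambda$.
In case (ii) it gives $c_1=\rp$ and $c_2-c_1=k-m-\lambda$.
\end{itemize}

Table~\ref{tab} lists every way to make an error. An empty part cannot be wrong, so in
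each row we may assume that the wrong parts are not empty. In the rows of the PRx we may
likewise assume $\Rp=P-2\lambda$, and in those of the CRx $\Rc=Q-2\lambda$. The bounds
on $\rho$ then follow from~\eqref{eq:split} and the three properties above. The values
of $\Pi$ are read off~\eqref{eq:inputs}, with~\eqref{eq:zf} in row~6.

\begin{table}[ht]
\centering
\caption{Error classes. For the CTx and the PRx, the first wrong primary part is named.}
\label{tab}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{rllll}
\hline
 & Node & Wrong parts & Exponent $\rho$ of the class & Power $\Pi$\\
\hline
1 & CTx & $w_1^+$ & rate of $\omega$ $\le k-\lambda$ & $\Cc$\\
2 & & $w_2^+$; case (ii) & $c_2-c_1=k-m-\lambda$ & $\Cc/(1+\inr)$\\
\hline
3 & PRx & $w_1$ & $\Rp+\rc\le n-2\lambda$ & $\snr$\\
4 & & $w_2$; case (i) & $\Rp-c_1+\rc\le n-k-\lambda$ & $\snr/(1+\Cc)$\\
5 & & $w_2$, not $w_1'$; case (ii) & $\Rp-\rp\le a-2\lambda$ & $\snr/(1+\inr)$\\
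6 & & $w_2$ and $w_1'$; case (ii) & $\Rp+\rc\le n-2\lambda$ & $3\snr/4$\\
7 & & $w_3$, not $w_1'$ & $\Rp-c_2\le a+m-\log y-\lambda$ & $\snr/y$\\
8 & & $w_3$ and $w_1'$ & $\Rp-c_2+\rc\le v_0+m-\log y-\lambda$ & $\inr+\snr/y$\\
\hline
9 & CRx & $w_1$ or $w_1'$ & $\Rc+\rp\le n-2\lambda$ & $\snr$\\
10 & & only $w_2'$ & $\Rc-\rc\le a-2\lambda$ & $\snr/(1+\inr)$\\
11 & & only $w_2'$ and $w_2$; case (i) & $\Rc-\rc+\rp-c_1\le u-k-\lambda$
   & $\inr/(1+\Cc)+\snr/(1+\inr)$\\
\hline
\end{tabular}
\end{table}

For $\eta=\frac12$, criterion~\eqref{eq:rule} reads $2^{\rho+\lambda}\le1+\Pi$. In rows
1, 3, 5, 9 and 10 this is immediate. In rows 2, 4 and 6 it follows from
\[
\frac{1+\Cc}{1+\inr}\le1+\frac{\Cc}{1+\inr},\qquad
\frac{1+\snr}{1+\Cc}\le1+\frac{\snr}{1+\Cc},\qquad
\frac{1+\snr}3\le1+\frac{3\snr}4 .
\]
In rows 7, 8 and 11 it follows from
\begin{gather*}
\frac{2^{a+m}}y=\frac{1+\inr+\snr}y\le1+\frac{\snr}y,\qquad
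\frac{2^{v_0+m}}y=1+\inr+\frac{\snr}y,\\
2^{u-k}=\frac{1+\inr}{1+\Cc}+\frac{\snr}{1+\Cc+\inr}
\le1+\frac{\inr}{1+\Cc}+\frac{\snr}{1+\inr}.
\end{gather*}
This proves item 1 of Theorem~\ref{th:gap}.

\subsubsection{Regime $\Cc>\snr$}
Keep only the constraints $\Rp\le A$, $\Rc\le n$ and $\Rp+\Rc\le A+a$. They show that
every point of $\mathcal O$ is dominated by a convex combination of
\[
K_1=(A,\ a),\qquad K_2=(A+a-n,\ n).
\]
By time sharing and the convexity of $[\,\cdot\,]^+$, it suffices to achieve these two
points to within the stated gap.

For $K_1$, use the layered code of case (ii) at full power, without $U_0$ and $U_3$.
That is, put $\eta=1$ and $\chi=0$ in~\eqref{eq:inputs}, and replace $1/y$ by $0$. Take
\[
c_1=m,\qquad c_2=\infty,\qquad \rc=0,\qquad \Rp=[a+m-1]^+,\qquad \Rc=[a-1]^+ ,
\]
so that $w_3$ and $w_1'$ are empty. The CTx now has $\Pi_0=0$. Its two error classes
satisfy~\eqref{eq:pack}, because $a+m-1<n<k$ and $a-1<\log(1+\Cc/(1+\inr))$.

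Each destination also has two classes. If $w_1$ is wrong, we can take $\rho=a+m-1$ and
$\Pi=\snr+\inr$. Otherwise only its own private part, $w_2$ or $w_2'$, is wrong, and we
can take $\rho=a-1$ and $\Pi=\snr/(1+\inr)$. Both meet~\eqref{eq:rule} with equality.
Since $a+m-1\ge A-2$, the point $K_1$ is achieved to within $2$ bits.

For $K_2$, use Lemma~\ref{lem:dpc} with $p=1$ and $q=1/(1+\inr)$. The three bounds
in~\eqref{eq:dpc} are at least $a$, $A-1-m$ and $n-1$. By~\eqref{eq:basic}, the first two
are at least $A+a-n-2$. This proves item~2.

\subsubsection{Regime $\Cc\ge\Dth$}
We achieve the same two points to within $1$ bit, both by Lemma~\ref{lem:dpc}. Put
$t=\inr/(1+\inr)$.

For $K_1$, take $p=q=1/(1+\inr)$, so that $\gamma=p\inr=q\inr=t$. Since
$q\Cc\ge\snr+\inr$, the first bound in~\eqref{eq:dpc} is at least $a+m\ge A-1$. The
second equals $A-1$, and the third is at least $a-1$.

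For $K_2$, take $p=\frac23$ and $q=1/(1+\inr)^2=(1-t)^2$. Then $q\inr=t(1-t)\le\frac14$,
so the third bound is at least $\log(1+8\snr/15)\ge n-1$. Next, $\gamma^2=t(2-t)/3$ gives
\[
1+\gamma\ge1+\gamma^2=(1+t)(1-t/3),\qquad\text{while}\qquad 1+p\inr=(1+\inr)(1-t/3).
\]
Therefore
\[
\frac{1+\gamma}{1+p\inr}\ge\frac{1+t}{1+\inr}\ge\frac{1+\inr/(1+\snr)}{1+\inr}=2^{a-n},
\]
and the second bound is at least $A+a-n-1$. So is the first. Indeed,
$\frac{\inr}{1+\snr}\le\min\{1,\frac{\snr}{1+\inr}\}\le\sqrt{\frac{\snr}{1+\inr}}$, and hence
\[
2^{A+a-n-1}\le\frac{(1+\snr+\inr)^2}{(1+\inr)(1+\snr)}
=1+\frac{\snr+\inr+\inr^2/(1+\snr)}{1+\inr}\le1+q\Dth .
\]
This proves item 3 and completes the proof of Theorem~\ref{th:gap}.\hfill$\blacksquare$

\subsection{Discussion}
The system~\eqref{eq:HK} has the shape of the compact Han--Kobayashi region
of~\cite{CMGE}, and Lemma~\ref{lem:split} is an explicit inverse of the classical
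elimination that produces this shape. Cooperation enters only through $u$ and $v_0$,
and each of them corresponds to one feature of the code. Because the codewords of the
CTx depend on $w_1$, that part is absent from row~11 of Table~\ref{tab}, which accounts
for $u$. Because $U_0$ carries $w_2$ at high power without reaching the CRx, row~6 is
harmless and only $w_3$ competes with $w_1'$ in row~8, which accounts for $v_0$.

Zero-forcing can replace binning even when the channel matrix is nearly singular. The
only row that relies on $U_0$ is row~6, and there the power of the CTx makes up for the
loss, by~\eqref{eq:zf}. Note also that the achievability proofs use only the marginal
law of each noise. Independence of the noises is needed only for Lemma~\ref{lem:O}.

\section{Conclusions}\label{sec:concl}
We gave short proofs of the outer bounds of~\cite{CTK} for the ISD CCIC and of the
resulting approximation of the capacity region of the symmetric GCCIC in weak
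interference. All three gaps are measured from the outer region of~\cite{CTK}, and the
largest drops from $5$ to less than $4.67$ bits. The main saving comes from splitting the
rates at the level of the outer region, which leaves a single list of error events to
check. We have not tried to optimize the constant or to treat asymmetric gains.

\appendices

\section{Evaluation of the outer bounds for the GCCIC}\label{app:eval}
Suppose that an input of power at most one is observed through independent unit noises,
with squared gains adding up to $g$. The matched linear estimate, scaled by $1/(1+g)$,
has mean square error at most $(1+g)/(1+g)^2=1/(1+g)$.

To bound the conditional entropy of an output, subtract from it the known inputs and
these estimates of the unknown ones. Then use that a complex variable $E$ has
differential entropy at most $\log(\pi e\,\mathbb E|E|^2)$. When two estimation errors
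remain, use $|e_1+e_2|^2\le2|e_1|^2+2|e_2|^2$. With $d=\log(1+\Cc/(1+\inr))$, this gives
for every admissible input distribution
\begin{align*}
&I(\Yp;X)\le A,\qquad I(\Yc;X)\le A,\qquad I(\Tf;X|\Tp)\le d,\qquad I(\Tf;X|\Tc)\le k,\\
&I(\Yc;\Xc|\Tf,\Yp,\Xp)\le a,\\
&I(\Yp;\Xp|\Tf,\Yc,\Xc)\le\log\Big(1+\frac{\snr}{1+\inr+\Cc}\Big)
   =a-d+\log\Big(1+\frac{\Cc}{1+\inr+\snr}\Big),\\
&I(\Yp;X|\Tp,\Tf)\le1+\log\Big(1+\inr+\frac{\snr}{1+\inr+\Cc}\Big)=v-d+1,\\
&I(\Yc;X|\Tc,\Tf)\le1+\log\Big(1+\frac{\inr}{1+\Cc}+\frac{\snr}{1+\inr}\Big)=u+d-k+1 .
\end{align*}
By the chain rule, the right sides of~\eqref{eq:d} and~\eqref{eq:g} are at most $v+1$ and
$u+d+1$. Now \eqref{eq:a}+\eqref{eq:f} and \eqref{eq:c}+\eqref{eq:g} give~\eqref{eq:O2}.
The sums \eqref{eq:a}+\eqref{eq:b}+\eqref{eq:g} and \eqref{eq:d}+\eqref{eq:e}+\eqref{eq:f}
give~\eqref{eq:O3} and~\eqref{eq:O4}. The three terms in~\eqref{eq:cut} are at most
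$\log(1+\Cc+\snr)$, $A$ and $n$, which gives~\eqref{eq:O1}.

\section{Proof of Lemma~\ref{lem:dpc}}\label{app:dpc}
Costa's theorem~\cite{Costa} concerns a channel that adds to its input an i.i.d.\
Gaussian state, known in advance to the encoder, and an independent i.i.d.\ Gaussian
noise of variance $\sigma^2$. With input power $P_0$, every rate below
$\log(1+P_0/\sigma^2)$ is achievable. With probability tending to one, the word sent by
Costa's random code has empirical power arbitrarily close to $P_0$, and empirical
correlation with the state arbitrarily close to zero.

Use blocks as before. Let $w$ and $w^+$ be the whole current and next primary messages,
and draw independent unit Gaussian codewords $U_0(w)$ and $U_1(w,w^+)$. The sources send
\[
\Xp=\sqrt{1-q}\,U_0+\sqrt q\,U_1,\qquad
\Xc=\sqrt{1-p}\,e^{-\mathrm j\theta_{\mathsf c}}U_0+\sqrt p\,D .
\]
Here $D$ is a unit-power Costa codeword for the cognitive message. The state is the
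multiple of $U_0$ that reaches the CRx.

The CTx knows $w$, removes $U_0$ and decodes $w^+$. This gives the first bound
in~\eqref{eq:dpc}. The CRx treats $U_1$ as noise, and Costa's theorem gives the third.

The PRx decodes backward, so it knows $w^+$. It compares the empirical covariance of
$(U_0,U_1,\Yp)$ with the covariance obtained when $D$ is an independent Gaussian
variable. The true $w$ passes, since $D$ is nearly orthogonal to $U_0$ and is independent
of $U_1$ and $Z_{\mathsf p}$. For a false $w$, both codewords are independent of $\Yp$.
The packing lemma therefore allows every rate
\[
\Rp<\log\frac{1+\snr+\inr+2\gamma\sqrt{\snr\inr}}{1+p\inr}.
\]
The numerator equals $(1-\gamma)(1+\snr+\inr)+\gamma2^A$, which is at least
$(1+\gamma)2^{A-1}$ by~\eqref{eq:basic}. This gives the second bound. A message of rate
zero needs no decoding, and equality in~\eqref{eq:dpc} is allowed because the capacity
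region is closed.

\end{document}
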